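\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Distortion of horizontal surfaces]{A short proof of the distortion dichotomy for horizontal surfaces in graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hruska and Nguyen proved that a horizontal surface in a graph manifold has quadratic distortion if it is virtually embedded, and exponential distortion otherwise. We give a short, self-contained proof. Both lower bounds come from conjugating the powers of a single element of the surface group, and both upper bounds come from a single recursive inequality.
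\end{abstract}

\maketitle

\section{Introduction}

A graph manifold may contain $\pi_1$--injective immersed surfaces that do not lift to an embedding in any finite cover. Rubinstein--Wang \cite{RW98} found such examples among the \emph{horizontal} surfaces, those that are transverse to the fibers of every Seifert component. In response to a question of Wise, Hruska--Nguyen showed that word metrics detect this failure of virtual embedding.

\begin{thm}[\cite{HN19}]
\label{thm:main}
Let $g\colon S\looparrowright N$ be a properly immersed horizontal surface in a graph manifold. If $g$ is virtually embedded, then $\pi_1(S)$ has quadratic distortion in $\pi_1(N)$. Otherwise it has exponential distortion.
\end{thm}

This article gives a simpler proof of Theorem~\ref{thm:main}. As in \cite{HN19}, Seifert and Sol manifolds do not count as graph manifolds. We allow $N$ to have boundary and $S$ to be nonorientable.

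Our main tool is an identity in $G=\pi_1(N)$. Suitable powers $z,z'$ of the fibers of two Seifert components differ by a nontrivial element $c$ of $H=\pi_1(S)$. If $x,y\in H$ commute with $z,z'$ respectively, then
\[
   z^k(xy)z^{-k}=x\,c^k y\,c^{-k}.
\]
For most $x$ and $y$, a trace computation shows that the right side has translation length at least a constant times $k$ in the hyperbolic plane. Translation length is homogeneous and invariant under conjugation. So for \emph{every} $a$ in the coset $Hz^k$, the element $a(xy)^ma^{-1}$ has length at least a constant times $km$ in $H$. The choice $a=z^k$, $m=k$ gives quadratic distortion. When $g$ is not virtually embedded, there are arbitrarily large $k$ for which $Hz^k$ contains an element of length $O(\log k)$, and the distortion is exponential.

\subsection{Connections to previous work}

The proof in \cite{HN19}, which draws on work of Woodhouse \cite{Woo16}, begins by passing to a special finite cover and invoking the Rubinstein--Wang criterion for virtual embedding. Its lower bound is obtained from explicit spiral loops, which are shown to be short in $G$ by Euclidean geometry in the JSJ planes, and long in $H$ by a local-to-global criterion for quasigeodesics. Its upper bound uses a special metric, a straightening of the surface, and estimates for products of slopes. None of these steps is needed here. Apart from Remark~\ref{rem:homotopy}, which only compares two definitions, we use nothing beyond textbook facts about surfaces, Seifert manifolds, and word metrics.

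Several ideas do come from earlier work. Our upper bound follows the plan of \cite[\S6]{HN19}, which is to move a path into the surface along fibers and keep track of the distance moved. Nguyen \cite{Ngu26} phrases this plan in terms of heights, in the setting of free-by-cyclic groups. The exponents in Lemma~\ref{lem:shortcut} encode the dilation of Rubinstein--Wang, and Lemmas \ref{lem:shortcut} and~\ref{lem:linear} take the place of the two directions of their criterion. The short elements of $Hz^k$ are produced by the familiar trick from Baumslag--Solitar groups, with a rounding step like the one in \cite[\S5]{HN19}.

The virtually embedded case has a second proof, explained in \cite[\S7]{HN19}. It combines results of Gersten \cite{Ger94} and Kapovich--Leeb \cite{KL98} on divergence with the Nielsen--Thurston classification. Tran \cite{Tra17} treats certain examples as Bestvina--Brady groups. Theorem~\ref{thm:main} is extended to other surfaces and subgroups in \cite{Ngu19,NS20}, which build on \cite{HN19}.

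\subsection{Overview}

Section~\ref{sec:prelim} contains the trace computation, and Section~\ref{sec:manifolds} describes how a horizontal surface sits in the universal cover. Theorem~\ref{thm:main} is the combination of the lower bounds in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}.

\section{Preliminaries}
\label{sec:prelim}

\begin{defn}
Let $H\le G$ be finitely generated groups with word lengths $\abs{\cdot}_H$ and $\abs{\cdot}_G$. The \emph{distortion} of $H$ in $G$ is
\[
   \Delta(n)=\max\bigl\{\,\abs{\gamma}_H \bigm| \gamma\in H,\ \abs{\gamma}_G\le n\,\bigr\}.
\]
We write $f\preceq f'$ if there is a constant $C$ with $f(n)\le Cf'(Cn+C)+Cn+C$ for all $n$. The distortion is \emph{quadratic} if $n^2\preceq\Delta\preceq n^2$, and \emph{exponential} if $2^n\preceq\Delta\preceq 2^n$. The subgroup $H$ is \emph{separable} if it is an intersection of finite index subgroups of $G$.
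\end{defn}

\begin{lem}
\label{lem:trace}
Let $H$ be the fundamental group of a compact surface with negative Euler characteristic. Let $c\in H$ be nontrivial, and let $X,Y\le H$ be noncyclic subgroups. There exist $x\in X$, $y\in Y$, and $\alpha>0$ such that, for all sufficiently large $k$ and all $m\ge1$, every conjugate of $(xc^kyc^{-k})^m$ has length at least $\alpha km$ in $H$.
\end{lem}

\begin{proof}
A hyperbolic metric with geodesic boundary realizes $H$ as a discrete subgroup of $\mathrm{PGL}_2(\R)$ in which every nontrivial element has an axis. Represent elements by matrices of determinant $\pm1$, and let $\tau(\gamma)$ be the logarithm of the spectral radius of $\gamma$. Then $\tau$ is invariant under conjugation, and $\tau(\gamma^m)=m\,\tau(\gamma)$. Since the operator norm is submultiplicative, $\tau(\gamma)\le C\abs{\gamma}_H$ for some constant $C$.

Choose coordinates in which $c$ is diagonal and $\mu=c_{11}/c_{22}$ satisfies $\abs{\mu}>1$. By discreteness, each endpoint of the axis of $c$ has cyclic stabilizer in $H$. So we can choose $x\in X$ with $x_{21}\ne0$ and $y\in Y$ with $y_{12}\ne0$. Now
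\[
   \tr(xc^kyc^{-k})=x_{21}y_{12}\,\mu^{k}+x_{11}y_{11}+x_{22}y_{22}+x_{12}y_{21}\,\mu^{-k}.
\]
The spectral radius is at least half the absolute value of the trace. Hence $\tau(xc^kyc^{-k})\ge\frac12k\log\abs{\mu}$ for large $k$, and $\alpha=(\log\abs{\mu})/2C$ works.
\end{proof}

\section{Graph manifolds and horizontal surfaces}
\label{sec:manifolds}

\begin{defn}
A \emph{graph manifold} is a compact, connected, orientable, irreducible $3$--manifold $N$, neither Seifert nor Sol, that can be cut along incompressible tori into Seifert manifolds. We fix a minimal such family of tori, the \emph{JSJ tori}, and call the resulting manifolds the \emph{Seifert components}.

A \emph{horizontal surface} is an immersion $g\colon S\looparrowright N$ of a compact connected surface, with $g^{-1}(\partial N)=\partial S$, that is transverse to the fibers in each Seifert component. In particular it is transverse to the JSJ tori and to $\partial N$. It is \emph{virtually embedded} if it lifts to an embedding in a finite cover of $N$.
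\end{defn}

Fix such a surface, and let $G=\pi_1(N)$ and $H=g_*\pi_1(S)$. We recall two standard facts; see \cite{Sco83} and \cite[Chapter~1]{AFW15}.

First, the lifts of the JSJ tori, called \emph{JSJ planes}, cut the universal cover $\tilde N$ into \emph{pieces} whose dual graph is a tree. Each piece is a product $P=F_P\times\R$, where $F_P$ is the universal cover of the base orbifold and the lines $\{*\}\times\R$, called \emph{fibers}, cover the Seifert fibers. We parametrize the fibers so that unit translation is the element $z_P\in G$ represented by a regular Seifert fiber, and so that each $a\in G$ carries the translation flow of $P$ to that of $aP$, possibly reversing time. In particular $az_Pa^{-1}=z_{aP}^{\pm1}$. The stabilizer of a JSJ plane in $\partial P$ is a copy of $\Z^2$ containing $z_P$.

Second, by minimality the Seifert fibers on the two sides of a JSJ torus are not isotopic in that torus, however the fibrations are chosen. Since $N$ is neither Seifert nor Sol, each Seifert component either has a hyperbolic base orbifold or is the twisted $I$--bundle $K$ over the Klein bottle, and two copies of $K$ are never adjacent.

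The next lemma is well known; compare \cite[Lemma~2.1]{RW98} and \cite[\S6]{HN19}.

\begin{lem}
\label{lem:section}
A lift $\tilde S\to\tilde N$ of $g$ is a proper embedding. Its image meets each piece $P$ in the graph of a smooth function $F_P\to\R$.
\end{lem}

\begin{proof}
Cut $\tilde S$ into \emph{blocks} along the preimage of the JSJ planes, and let $B$ be a block mapping into $P$. By horizontality, the composition $B\to P\to F_P$ is a local diffeomorphism of surfaces with boundary. Give $F_P$ a Riemannian metric lifted from the base orbifold. Its pullback to $B$ is lifted from a compact surface, so it is complete. Thus $B\to F_P$ is a covering map, and it is a diffeomorphism because $F_P$ is simply connected.

So $B$ embeds in $P$ as a graph, and it meets each boundary plane of $P$ in exactly one line. The map from the dual graph of the blocks to the dual tree of the pieces is therefore locally bijective, and hence an isomorphism. In other words, exactly one block maps into each piece.
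\end{proof}

From now on we regard $\tilde S$ as a subset of $\tilde N$. Since deck groups act freely, the lemma shows that $g$ is $\pi_1$--injective. Since $\tilde S$ meets each fiber once and $S$ is compact, it also gives the following.
\begin{enumerate}
\item[(H1)] For each piece $P$, we have $H\cap\langle z_P\rangle=1$.
\item[(H2)] There are finitely many $H$--orbits of pieces. The stabilizer $H_P$ of $P$ in $H$ acts freely and cocompactly on $\tilde S\cap P\cong F_P$, so $H_P\langle z_P\rangle$ acts cocompactly on $P$.
\end{enumerate}
If $P$ has hyperbolic base, then $H_P$ is a nonabelian free group. Such pieces exist, so $\chi(S)<0$.

\begin{lem}
\label{lem:relation}
If the stabilizer $A$ of a JSJ plane contains $z_P$ and $z_Q$, then $z_P^p=c\,z_Q^q$ for some $c\in H\cap A$ and some nonzero integers $p,q$.
\end{lem}

\begin{proof}
The plane meets $\tilde S$ in a line that covers a closed curve of $S$, so $H\cap A$ is nontrivial. Thus the abelian group $A/(H\cap A)$ has rank at most one. By (H1), both $z_P$ and $z_Q$ have infinite order in it.
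\end{proof}

\begin{lem}[Scott \cite{Sco78}]
\label{lem:scott}
If $H$ is separable, then $g$ is virtually embedded.
\end{lem}

\begin{proof}
Choose a compact set $D$ with $HD=\tilde S$. Only finitely many $a\in G$ satisfy $aD\cap D\ne\varnothing$, so some finite index subgroup $G'\ge H$ omits all those that lie outside $H$. If $a\in G'$ and $a\tilde S$ meets $\tilde S$, then some element of $HaH\subseteq G'$ moves $D$ to meet itself, and so $a\in H$. Therefore $S=\tilde S/H$ embeds in $\tilde N/G'$.
\end{proof}

\begin{rem}
\label{rem:homotopy}
The definition of virtual embedding sometimes allows a preliminary homotopy of $g$. This makes no difference. Przytycki--Wise \cite[Theorem~1.1]{PW14} prove that a connected, properly embedded, $\pi_1$--injective surface in a compact $3$--manifold has separable fundamental group. So under the weaker definition $H$ is separable in a finite index subgroup of $G$, hence in $G$, and Lemma~\ref{lem:scott} applies.
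\end{rem}

\section{Lower bounds for distortion}
\label{sec:lower}

\begin{thm}
\label{thm:lower}
The distortion of $H$ in $G$ satisfies $n^2\preceq\Delta$. If $g$ is not virtually embedded, then $2^n\preceq\Delta$.
\end{thm}

We need two lemmas. The first produces elements that are long in $H$, and the second will let us write them efficiently in $G$.

\begin{lem}[Twisting]
\label{lem:twist}
There exist a piece $P$, a nontrivial power $z$ of $z_P$, an element $w\in H$, and $\alpha>0$ with the following property. For all sufficiently large $k$, all $a\in Hz^k$, and all $m\ge1$,
\[
   aw^ma^{-1}\in H \qquad\text{and}\qquad \abs{aw^ma^{-1}}_H\ge\alpha km.
\]
\end{lem}

\begin{proof}
Let $P$ be a piece with hyperbolic base, and let $A$ be the stabilizer of a JSJ plane in $\partial P$. We first find another piece $Q$ with hyperbolic base such that $z_P$ and $z_Q$ are linearly independent elements of $A\cong\Z^2$. If the piece across the plane has hyperbolic base, take it to be $Q$. Otherwise that piece covers $K$, and its stabilizer is $A\cup bA$ for some $b$. Conjugation by $b$ acts on $A$ as a reflection, whose eigendirections are the fibers of the two Seifert fibrations of $K$. By minimality $z_P$ is not an eigenvector, so we can take $Q=bP$.

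Lemma~\ref{lem:relation} gives nontrivial powers $z$ of $z_P$ and $z'$ of $z_Q$ with $z=cz'$ and $c\in H\cap A$. Independence implies $c\ne1$. Let $X$ be the centralizer of $z_P$ in $H_P$, and let $Y$ be the centralizer of $z_Q$ in $H_Q$. These have index at most two in nonabelian free groups, so they are noncyclic. Choose $x$, $y$, $\alpha$ by Lemma~\ref{lem:trace}, and put $w=xy$. Since $z^k=c^k(z')^k$, we have
\[
   z^kwz^{-k}=x\,z^kyz^{-k}=x\,c^ky\,c^{-k}.
\]
So if $a\in Hz^k$, then $aw^ma^{-1}$ is an $H$--conjugate of $(xc^kyc^{-k})^m$.
\end{proof}

We keep this choice of $P$, $z$, and $w$ for the rest of the section.

\begin{lem}[Shortcuts]
\label{lem:shortcut}
If $H$ is not separable, then there exist $\gamma\in H$ and integers $0<p<q$ such that
\begin{equation}
\label{eqn:shortcut}
   Hz^{pk}\gamma=Hz^{qk}\qquad\text{for all $k\in\Z$.}
\end{equation}
\end{lem}

\begin{proof}
Call two pieces $Q,R$ \emph{linked} if there are nonzero integers $p,q$ with $Hz_Q^{pk}=Hz_R^{qk}$ for all $k\in\Z$. This relation is transitive, and adjacent pieces are linked by Lemma~\ref{lem:relation}. So any two pieces are linked. Apply this to $P$ and $\gamma P$, where $\gamma\in H$. Since $z_{\gamma P}=\gamma z_P^{\pm1}\gamma^{-1}$, we find that every $\gamma\in H$ satisfies \eqref{eqn:shortcut} for some nonzero integers $p=p(\gamma)$ and $q=q(\gamma)$.

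Suppose that $\abs{p(\gamma)}=\abs{q(\gamma)}$ for all $\gamma$ in a finite symmetric generating set of $H$. Let $r$ be any positive common multiple of these numbers. By \eqref{eqn:shortcut}, the set $G_r=\bigcup_{j\in\Z}Hz^{rj}$ is preserved by right multiplication by the generators of $H$ and by $z^{\pm r}$. Hence it is a subgroup. As every piece $Q$ is linked to $P$, this subgroup contains a nontrivial power of every $z_Q$. By (H2) it acts cocompactly on $\tilde N$, so it has finite index in $G$. The cosets $Hz^j$ are distinct by (H1), so $\bigcap_rG_r=H$. This contradicts the hypothesis.

Thus $\abs{p}\ne\abs{q}$ for some $\gamma$. Replacing $\gamma$ by $\gamma^{-1}$ exchanges $p$ and $q$, and replacing $\gamma$ by $\gamma^2$ squares both of them. So we can arrange that $0<p<q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The element $z^nw^nz^{-n}$ has length $O(n)$ in $G$. For large $n$, it has length at least $\alpha n^2$ in $H$ by Lemma~\ref{lem:twist}. Hence $n^2\preceq\Delta$.

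Now suppose $g$ is not virtually embedded. Then $H$ is not separable by Lemma~\ref{lem:scott}, so Lemma~\ref{lem:shortcut} provides $\gamma$, $p$, and $q$. We define integers $k_n$ and elements $a_n\in Hz^{k_n}$, starting from $k_0=1$ and $a_0=z$. Given $k_n$, choose $0\le j<p$ so that $p$ divides $k_n+j$, and set
\[
   a_{n+1}=a_nz^j\gamma,\qquad k_{n+1}=\frac qp\,(k_n+j).
\]
Then $a_{n+1}\in Hz^{k_{n+1}}$ by \eqref{eqn:shortcut}. By construction $\abs{a_n}_G=O(n)$ and $k_n\ge(q/p)^n$. So $a_nwa_n^{-1}$ has length $O(n)$ in $G$. For large $n$, it has length at least $\alpha(q/p)^n$ in $H$ by Lemma~\ref{lem:twist}. Hence $2^n\preceq\Delta$.
\end{proof}

\section{Upper bounds for distortion}
\label{sec:upper}

\begin{thm}
\label{thm:upper}
The distortion of $H$ in $G$ satisfies $\Delta\preceq2^n$. If $g$ is virtually embedded, then $\Delta\preceq n^2$.
\end{thm}

Fix any Riemannian metric on $N$, and let $d$ and $d_{\tilde S}$ be the induced path metrics on $\tilde N$ and $\tilde S$. For a point $u$ of a piece $P$, let $\pi_P(u)$ be the point where the fiber of $P$ through $u$ meets $\tilde S$. The \emph{height} $h_P(u)\in\R$ is the time the flow of $P$ takes to go from $\pi_P(u)$ to $u$. Both maps are smooth by Lemma~\ref{lem:section}.

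\begin{lem}
\label{lem:lipschitz}
There is a constant $L\ge1$ such that the following hold for every piece $P$ and every $u\in P$.
\begin{enumerate}
\item The fiber segment from $\pi_P(u)$ to $u$ has length at most $L\abs{h_P(u)}$.
\item If a path of length $\ell$ in $P$ joins a point $s\in\tilde S$ to $u$, then $\abs{h_P(u)}\le L\ell$ and $d_{\tilde S}\bigl(s,\pi_P(u)\bigr)\le L\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
The speed of the flow and the norms of the derivatives of $h_P$ and $\pi_P$ are continuous functions on $P$. They are invariant under $z_P$, and each $\gamma\in H$ carries them to the corresponding functions on $\gamma P$. By (H2) they are bounded by a constant $L\ge1$ independent of $P$. This gives (1). It also gives (2), because $h_P(s)=0$ and $\pi_P(s)=s$.
\end{proof}

\begin{lem}
\label{lem:linear}
If $g$ is virtually embedded, there is a constant $L'$ such that $\abs{h_P(u)}\le L'\bigl(d(u,\tilde S)+1\bigr)$ for every piece $P$ and every $u\in P$.
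\end{lem}

\begin{proof}
Let $G'\ge H$ be a finite index subgroup such that $S$ embeds in $\tilde N/G'$. By compactness, distinct $G'$--translates of $\tilde S$ are at distance at least some $\epsilon>0$ from each other. Each of them separates $\tilde N$, being a properly embedded surface in a simply connected $3$--manifold. Choose $r\ge1$ so that $a^r\in G'$ for all $a\in G$.

The translate $z_P^{rj}\tilde S$ meets $P$ in the level set $h_P^{-1}(rj)$, so these translates are distinct for distinct $j\in\Z$. If $rj$ lies strictly between $0$ and $h_P(u)$, then the fiber segment from $\pi_P(u)$ to $u$ crosses $z_P^{rj}\tilde S$ exactly once, transversely. This translate therefore separates $u$ from the connected set $\tilde S$. There are at least $\abs{h_P(u)}/r-1$ such values of $j$, whereas a path of length $\ell$ meets at most $\ell/\epsilon+1$ translates. Hence $\abs{h_P(u)}\le r\bigl(d(u,\tilde S)/\epsilon+2\bigr)$.
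\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a basepoint $o\in\tilde S$ off the JSJ planes, and represent each generator of $G$ by a smooth loop transverse to the JSJ tori. Let $\gamma\in H$ with $1\le\abs{\gamma}_G\le n$. By the \v{S}varc--Milnor lemma, it suffices to bound $d_{\tilde S}(o,\gamma o)$.

A shortest word for $\gamma$ gives a path in $\tilde N$ from $o$ to $\gamma o$. Subdivide it at points $o=u_0,u_1,\dots,u_m=\gamma o$, with $m=O(n)$, so that the subpath from $u_{i-1}$ to $u_i$ has length at most $1$ and lies in a single piece $P_i$. Put $P_0=P_1$, and let
\[
   s_i=\pi_{P_i}(u_i),\qquad t_i=\abs{h_{P_i}(u_i)}.
\]
Note that $s_0=o$, $s_m=\gamma o$, and $t_0=0$.

The pieces $P_i$ and $P_{i+1}$ either coincide or share a JSJ plane through $u_i$. In both cases the fiber of $P_i$ through $u_i$ lies in $P_{i+1}$. Follow this fiber from $s_i$ to $u_i$, and then follow the subpath to $u_{i+1}$. The result is a path in $P_{i+1}$ that starts on $\tilde S$, and it has length at most $Lt_i+1$ by Lemma~\ref{lem:lipschitz}(1). So Lemma~\ref{lem:lipschitz}(2) gives
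\begin{equation}
\label{eqn:step}
   \max\bigl\{t_{i+1},\,d_{\tilde S}(s_i,s_{i+1})\bigr\}\le L^2t_i+L.
\end{equation}
Summing over $i$, we obtain
\[
   d_{\tilde S}(o,\gamma o)\le\sum_{i=0}^{m-1}(L^2t_i+L).
\]
By \eqref{eqn:step} and induction, $t_i\le(2L^2)^i$, so this sum is at most exponential in $n$. If $g$ is virtually embedded, then $t_i\le L'(i+1)$ by Lemma~\ref{lem:linear}, because $d(u_i,\tilde S)\le i$. In that case the sum is $O(n^2)$.
\end{proof}

\end{document}
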